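\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\G}{\Gamma^*}
\newcommand{\dG}{\dot\Gamma^*}
\newcommand{\hG}{\hat\Gamma^*}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
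\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{\bf\Large Models from the spectral gap alone:\\ A quasilinear equation in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a spectral gap inequality, with no further assumption on the noise,
determines a unique centered model for a quasilinear parabolic equation on the whole space-time,
and that this model depends continuously on the law of the noise.
This removes four hypotheses from a theorem of Tempelmayr:
stationarity, reflection invariance, closability of the Malliavin derivative,
and irrationality of the regularity exponent.
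In particular, space-time white noise in one space dimension is covered.

The result is sharp in two respects.
Below the remaining threshold on the exponent there is a Gaussian noise without any model.
For every rational exponent the estimates acquire logarithms,
and we identify the order in the noise at which they first appear.

\medskip\noindent\textbf{MSC 2020:} 60H17, 60L30, 60H07.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the centered model, in the sense of regularity structures \cite{Hai14}, of the equation
\begin{equation}\label{spde}
(\partial_0-\Delta)u=a(u)\Delta u+\xi\qquad\text{on }\R^{1+d}.
\end{equation}
The noise $\xi$ has parabolic H\"older regularity $\alpha-2$ with $\alpha\in(0,1)$,
so that the product $a(u)\Delta u$ has to be renormalized. We write $D=2+d$.

Following \cite{OW19}, a model for \eqref{spde} indexed by multi-indices was introduced in \cite{OSSW},
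and its structure group was described in \cite{LOT}.
In \cite{LOTT} it was constructed for mollified noise and estimated, uniformly in the mollification,
from a spectral gap inequality.

In \cite{Tem}, Tempelmayr used the Malliavin derivative to define the model directly for rough noise.
He proved that it exists, is unique, and is continuous in the law of $\xi$.
Besides the spectral gap inequality and $\alpha>1-D/4$, his theorems have four hypotheses:
the noise is stationary, it is invariant under spatial reflections,
the Malliavin derivative is closable, and $\alpha$ is irrational.
The last one excludes white noise in $d=1$, which satisfies the inequality only for $\alpha=\frac12$.
We show that all four can be dropped.

\subsection*{Main results}

\begin{itemize}
\item \textbf{Characterization.}
For every $\alpha\in(0,1)$ with $\alpha>1-D/4$, every centered noise with a spectral gap has a unique model
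(Theorem~\ref{thm1}). Under the hypotheses of \cite{Tem} it is the model found there.
\item \textbf{Convergence and universality.}
The model is continuous in the law of the noise on the whole class of laws with a given spectral gap constant
(Theorem~\ref{thm2}). Thus approximations which destroy every symmetry, such as Galerkin truncations, lead to the same limit.
\item \textbf{The range of exponents is optimal.}
For $\alpha\le1-D/4$ the scale invariant Gaussian noise has no model (Theorem~\ref{thm3}~i)).
\item \textbf{Logarithms.}
If $\alpha$ is irrational, the scale invariant estimates of \cite{LOTT,Tem} hold without loss.
If $\alpha$ is rational with denominator $q$, they hold without loss for components of order less than $q$ in the noise,
and up to powers of a logarithm for the others.
At order $q$ the estimate without loss is false (Theorem~\ref{thm3}~ii)).
\end{itemize}

We compare with related work.
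Later whole-space constructions \cite{BOT,GT26} still assume stationarity, reflection invariance and an irrational exponent.
In \cite[Section~2.1]{LOTT} it is stated without proof that rational exponents force logarithms,
and a counterterm linear in $\nabla u$ is predicted in the absence of reflection invariance.
We prove the first statement, and show that such a counterterm suffices.
The tree-based theorems \cite{CH16,HS,BH} cover general semilinear equations,
and \cite{Ger20} treats \eqref{spde} with white noise on the torus.
These works use truncated kernels and give up an arbitrarily small power,
so that the arithmetic of $\alpha$ plays no role, but they need stationary noise.
In \cite{BSS} the operator may have variable coefficients while the noise remains stationary.
That paper singles out the estimate of the expectation as the step at which the spectral gap method depends on translation invariance.
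Lemma~\ref{lem:exp} below carries out this step without it.
We do not determine the optimal power of the logarithm,
and we give no rate of convergence; for stationary noise and trees a rate is obtained in \cite{BH}.

The proofs are self-contained, but several ideas are borrowed.
The cycle of algebraic argument, reconstruction, integration and three-point argument comes from \cite{LOTT},
as do the solution formula and the use of weights.
The uniqueness argument adapts the one of \cite{Tem}.
The direction of differentiation is treated as a second, more regular noise, as in \cite{HS,BH}.
That coherent families of non-positive order admit a non-unique reconstruction goes back to \cite{Hai14,CZ20}.
To this we add three things.
We renormalize by an explicit reconstruction of the expectation.
We estimate the Malliavin derivative against single deterministic wavelets, with a square integrable bound.
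Finally, this bound allows us to pass to the limit by dominated convergence, so that differences of models never have to be estimated.

\begin{notation}
For $x\in\R^{1+d}$ and $\n\in\N_0^{1+d}$ let $|x|=\sqrt{|x_0|}+|x_1|+\dots+|x_d|$ and $|\n|=2n_0+n_1+\dots+n_d$.
Degrees of polynomials refer to $|\n|$.
We call $\n$ spatial if $n_0=0$, and $\e_1,\dots,\e_d$ are the spatial unit vectors. Put
\[
L=\partial_0-\Delta,\qquad L^*=-\partial_0-\Delta,\qquad A=LL^*=\Delta^2-\partial_0^2 .
\]
Let $\psi_t$ be the kernel of $e^{-tA}$ and $f_t=\psi_t*f$.
Throughout, $r=\sqrt[4]t$ and $\sigma=\sqrt[4]s$.
For every $K$ we have $|\partial^\n\psi_t(y)|\le Cr^{-D-|\n|}(1+|y|/r)^{-K}$.

By $\|\cdot\|$ we denote the norm of $L^p(\Omega)$.
Statements involving it are meant for all $2\le p<\infty$, and we use H\"older's inequality without comment.
A random distribution is a continuous linear map from the Schwartz space $\cS$ to $L^p(\Omega)$.
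A random field is \emph{smooth} if all derivatives in all space-time variables exist in $L^p(\Omega)$ and grow at most polynomially.
Constants in $\lesssim$ never depend on points or length scales.
With $\ell(r)=1+|\log r|$, we write $X\la Y$ if $X\lesssim\ell(r)^\nu Y$ for some $\nu\geq0$.
For a function $w$ of $r$ we write
\[
f=O_x(w)\quad\text{if, for some $M$,}\quad \|f_t(y)\|\la w(r)\,(1+|y-x|/r)^M\quad\text{for all }t>0,\ y .
\]
All our $w$ are doubling, so $f=O_x(w)$ implies $\partial^\n f=O_x(r^{-|\n|}w)$ by the semigroup property.
\end{notation}

\subsection{The centered model}\label{sec:alg}

We recall the algebraic setting of \cite{LOT,LOTT,Tem}.
It consists of formal power series in variables $\z_k$, $k\ge0$, and $\z_\n$, $\n\ne\0$.
These stand for the Taylor coefficients of $a$ and of a polynomial which parametrizes the solution.
Monomials are written $\z^\beta$, and $e_k,e_\n$ are the unit multi-indices. Set
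\[
\#\beta=\sum_k\beta(k),\qquad [\beta]=\sum_kk\beta(k)-\sum_\n\beta(\n),\qquad
|\beta|=\alpha(1+[\beta])+\sum_\n|\n|\beta(\n).
\]
The order of the $\beta$-component in the noise is $1+[\beta]$, and $|\beta|$ is its homogeneity.
The $e_\n$ are called \emph{purely polynomial}.
A multi-index with $[\beta]\ge0$ is \emph{singular} if $|\beta|\le2$, and \emph{resonant} if $|\beta|\in\N$.
Let $q$ be the denominator of $\alpha$ in lowest terms, with $q=\infty$ for irrational $\alpha$.
A resonant $\beta$ has $1+[\beta]\ge q$.
We write $\gamma\prec\beta$ if $(\#\gamma,[\gamma],|\gamma|)$ precedes $(\#\beta,[\beta],|\beta|)$ lexicographically.
This order is well-founded on $\{[\beta]\ge-1\}$.
Let $P$ be the projection onto the components with $[\beta]\ge0$, and let $\p_x=\sum_{\n\neq\0}\z_\n(\cdot-x)^\n$.

The derivations $D^{(\0)}=\sum_k(k+1)\z_{k+1}\partial_{\z_k}$ and $D^{(\n)}=\partial_{\z_\n}$ commute.
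For $g\in\R[[\z_k]]$ and a power series $U$ put
\[
g\sh U=\sum_{l\ge0}\tfrac1{l!}U^l(D^{(\0)})^lg .
\]
This represents the functional $g$ evaluated at $a(\cdot+U)$; for instance $\z_0\sh U=\sum_k\z_kU^k$ represents $a(U)$.
A family $\pi=(\pi^{(\n)})_{\n\in\N_0^{1+d}}$ of power series is \emph{admissible} if $\pi^{(\n)}_\beta\ne0$ only when
either $[\beta]\ge0$ and $|\n|\le|\beta|$, or $\beta=e_\m$ and $|\n|<|\m|$. It defines
\begin{equation}\label{exp}
\G=\sum_{j\ge0}\frac1{j!}\sum_{\n_1,\dots,\n_j}\pi^{(\n_1)}\cdots\pi^{(\n_j)}D^{(\n_1)}\cdots D^{(\n_j)} .
\end{equation}
By the Leibniz rule and the binomial formula, $\G$ is multiplicative and
\begin{equation}\label{Gprop}
\G\z_\n=\z_\n+\pi^{(\n)},\qquad \G(g\sh U)=g\sh{\G U+\pi^{(\0)}} .
\end{equation}
A \emph{variation} is a family $\dot\pi$ such that $\dot\pi^{(\n)}_\beta\ne0$ only for singular $\beta$,
and for finitely many $\n$. The derivative of \eqref{exp} in the direction $\dot\pi$ is
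\begin{equation}\label{var}
\dG=\sum_\n\dot\pi^{(\n)}\G D^{(\n)} .
\end{equation}
We call $(\G)_\beta^\gamma=(\G\z^\gamma)_\beta$ the entry in row $\beta$ and column $\gamma$.

\begin{lemma}\label{lem:alg}
Each row of \eqref{exp} and \eqref{var} has finitely many terms. For $[\gamma]\ge-1$ the following holds.
\begin{itemize}
\item[\rm i)] If $(\G-\id)_\beta^\gamma\ne0$, then $\gamma\prec\beta$, $[\gamma]\le[\beta]$ and $|\gamma|\le|\beta|$.
If $(\dG)_\beta^\gamma\ne0$, then $\gamma\prec\beta$ and $[\gamma]<[\beta]$.
\item[\rm ii)] These entries are polynomials in components $\beta'$ of $\pi,\dot\pi$ with $[\beta']\le[\beta]$ and $|\beta'|\le|\beta|$.
If $\gamma$ is not purely polynomial, then also $\beta'\prec\beta$.
\item[\rm iii)] If these components satisfy $\|\pi^{(\n)}_{\beta'}\|\la r^{|\beta'|-|\n|}$ and $\|\dot\pi^{(\n)}_{\beta'}\|\la r^{|\beta'|-|\n|}w$,
then $\|(\G)_\beta^\gamma\|\la r^{|\beta|-|\gamma|}$ and $\|(\dG)_\beta^\gamma\|\la r^{|\beta|-|\gamma|}w$.
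\end{itemize}
\end{lemma}

\begin{proof}
A term of $(\G)_\beta^\gamma$ is a multiple of $\pi^{(\n_1)}_{\beta_1}\cdots\pi^{(\n_j)}_{\beta_j}$, where $\sum_i\beta_i\le\beta$ componentwise and
\[
\#\beta=\#\gamma+\sum_i\#\beta_i,\qquad[\beta]=[\gamma]+\sum_i(1+[\beta_i]),\qquad|\beta|=|\gamma|+\sum_i(|\beta_i|-|\n_i|).
\]
The same holds for $\dG$, with one factor dotted.
An undotted factor with $\beta_i=0$ has $\n_i=\0$, and $D^{(\0)}$ occurs at most $\sum_kk\beta(k)$ times.
This gives finiteness. The three identities give i)--iii).
For the last claim in ii), note that such a $\gamma$ is $0$ or has $\#\gamma\ge1$.
\end{proof}

\subsection{A normalization without symmetries}

The model consists of power series $\Pi_x(y)$, which describe $u(y)-u(x)$, and of maps $\G_{xy}$ which change the base point.
The right-hand side of \eqref{spde} is described by a series $N_x$.
Recentering determines $N_{x\beta}$ from earlier components, up to a random distribution $f$ that is independent of $x$.
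If $|\beta|>2$, the estimates force $f=0$.
If $\beta$ is singular, the condition on the Malliavin derivative found in \cite{Tem} forces $f$ to be deterministic.
There, $f$ is then eliminated by shift invariance.

We use the following substitute.
For a family $F=(F_y)_y$ of distributions let $F^\circ_s(y)=F_{ys}(y)$, and define
\begin{equation}\label{R}
\cR_\eta F=2\int_0^\infty ds\,A\psi_s*F_s^\circ\quad(\eta<2),\qquad
\cR_2F=2\int_0^1ds\,A\psi_s*F_s^\circ+\psi_1*F_1^\circ .
\end{equation}
The integrals converge in $\cS'$ if $0<\eta\le2$ and $|F_t^\circ|\la r^{\eta-2}$.
Since $2Af_{2s}=-\partial_sf_{2s}$, a constant family $F_y=f$ satisfies
\begin{equation}\label{Rconst}
\cR_\eta f=f,
\end{equation}
provided in the case $\eta<2$ that $f_t\to0$ as $t\to\infty$.
We shall require that $\cR_{|\beta|}$ annihilates $(\E N_{y\beta})_y$.
For $|\beta|<2$ this is automatic under shift invariance, because $F^\circ_s$ is then constant.

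If $\beta$ is resonant, a second ambiguity appears:
one may add to $\Pi_{x\beta}$ a homogeneous caloric polynomial of degree $|\beta|$.
We remove it using the following fact, which is seen by solving for one power of $x_0$ after the other:
\begin{equation}\label{cauchy}
\parbox{.84\textwidth}{for a homogeneous polynomial $Q$ of degree $j$, the homogeneous polynomial $LQ$ and the spatial derivatives of order $j$ can be prescribed freely, and they determine $Q$ linearly.}
\end{equation}

\subsection{Assumption and main results}

Let $H^*$ be the completion of $\cS$ under $\|\zeta\|_*=\|A^{(2-\alpha-D/2)/4}\zeta\|_{L^2}$.
It is a space of tempered distributions because $|2-\alpha-D/2|<D/2$.
A cylindrical functional is $\Phi(\xi)=f((\xi,\zeta_1),\dots,(\xi,\zeta_n))$ with $\zeta_i\in\cS$ and $f\in C_b^\infty$.
Its derivative is $\partial\Phi=\sum_i\partial_if\,\zeta_i$.

Let $\DD_p$ be the closure of the set of pairs $(\Phi,\partial\Phi)$ in $L^p(\Omega)\times L^p(\Omega;H^*)$,
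and let $\DD=\bigcap_{p<\infty}\DD_p$.
The Leibniz rule makes $\DD$ an algebra whose norms obey H\"older's inequality.
We denote elements by $F$ or $(F,\partial F)$, and put $\delta F=(\partial F,h)$ for $h\in\cS$.
If $\partial$ is closable, then $F$ determines $\partial F$, and $\DD_2$ is the usual Malliavin--Sobolev space.
Otherwise $\partial F$ is part of the data.

\begin{definition}\label{def}
A \emph{model} for a centered noise $\xi$ consists of measurable random fields $\Pi_{x\beta}(y)$ and $\pi^{(\n)}_{xy\beta}$
with the following properties.
\begin{itemize}
\item[(M1)] $\Pi_x=\p_x+P\Pi_x$ and $L\Pi_{x0}=\xi$.
The family $\pi_{xy}$ is admissible and $\pi^{(\0)}_{xy}=\Pi_x(y)$.
With $\G_{xy}$ given by \eqref{exp} and $N_x:=LP\Pi_x+\z_0\sh{\p_x}\Delta\p_x$,
\begin{equation}\label{rec}
\Pi_x=\G_{xy}\Pi_y+\pi^{(\0)}_{xy},\qquad N_x=\G_{xy}N_y .
\end{equation}
\item[(M2)] For every $\beta$ there is $\nu\ge0$ such that
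\begin{equation}\label{est}
\|\pi^{(\n)}_{xy\beta}\|\lesssim\ell(r)^\nu\,r^{|\beta|-|\n|}\qquad\text{whenever }|x-y|\le r .
\end{equation}
\item[(M3)] If $\beta$ is singular, then $\cR_{|\beta|}(\E N_{y\beta})_y=0$. If $\beta$ is resonant, then
\begin{equation}\label{norm}
\partial^\n(\psi_1*\Pi_{x\beta})(x)=0\qquad\text{for all spatial $\n$ with }|\n|=|\beta| .
\end{equation}
\item[(M4)] For singular $\beta$, the field $y\mapsto\Pi_{x\beta}(y)$ is continuous and of polynomial growth with values in $\DD_2$.
For $h\in\cS$ and $x\ne y$ there is a random variation $\dd\pi_{xy}$,
with $\dd\pi^{(\0)}_{xy}=\delta\Pi_x(y)$ and $\dd\pi^{(\n)}_{xy}=0$ for $|\n|\geq2$, such that the following holds.
Let $\dd\G_{xy}$ be given by \eqref{var} and $R_{xy}=\delta\Pi_x-\delta\Pi_x(y)-\dd\G_{xy}\Pi_y$. Then, for singular $\beta$,
\begin{gather}
\E|R_{xy\beta}(y')|=o(|y'-y|)\quad\text{as }y'\to y,\label{mal1}\\
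\lim_{t\to0}\E\big|\big(\delta N_x-\dd\G_{xy}N_y-\z_0\sh{\Pi_x(y)}\Delta R_{xy}-h\big)_{\beta t}(y)\big|=0,\label{mal2}
\end{gather}
the latter locally uniformly in $y\ne x$.
If $\partial$ is not closable, we also ask that $\delta\Pi_{x\beta}$ satisfy \eqref{est} with $\n=\0$ and $p=2$,
and \eqref{norm} if $\beta$ is resonant.
\end{itemize}
\end{definition}

Here and below, differentiated objects have only singular components.
Note that (M2) implies
\begin{equation}\label{estO}
\Pi_{x\beta}=O_x(r^{|\beta|}),\qquad N_{x\beta}=O_x(r^{|\beta|-2}).
\end{equation}
By \eqref{Gprop}, the first identity in \eqref{rec} is equivalent to
\begin{equation}\label{three}
\sum_\n\pi^{(\n)}_{xy}(\cdot-y)^\n=\Pi_x-\p_y-\G_{xy}P\Pi_y .
\end{equation}
By Lemma~\ref{lem:alg}~ii), this determines $\pi_{xy}$ from $\Pi_x$ and $\Pi_y$, one row after the other.

\begin{assumption}\label{ass}
The random tempered distribution $\xi$ is centered, and for all cylindrical functionals
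\begin{equation}\label{sg}
\E(\Phi-\E\Phi)^2\le C_0\,\E\|\partial\Phi\|_*^2 .
\end{equation}
\end{assumption}

As usual, applying \eqref{sg} to $|\Phi-\E\Phi|^{p/2}$ and taking the closure gives
\begin{equation}\label{sgp}
\|F-\E F\|\lesssim\big\|\,\|\partial F\|_*\big\|\qquad\text{for }F\in\DD_p .
\end{equation}
By truncation, $(\xi,\zeta)\in\DD$ with derivative $\zeta$.

\begin{theorem}[Existence and uniqueness]\label{thm1}
Let $\max\{0,1-D/4\}<\alpha<1$ and let $\xi$ satisfy Assumption~\ref{ass}.
Then $\xi$ has a unique model.
The constants in \eqref{est} depend only on $\alpha,d,\beta,p,C_0$, and $\nu=0$ whenever $1+[\beta]<q$.
\end{theorem}

The model is the limit of the smooth models of
\[
Lu=a(u)\Delta u+\varphi^\lambda*\xi-c^0[a(\cdot+u)]-\sum_{i=1}^dc^i[a(\cdot+u)]\,\partial_iu ,
\]
where $\varphi^\lambda$ is a mollifier and the functionals $c^0,\dots,c^d$ are deterministic and smooth in space-time.
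Their construction depends only on the law of $\xi$ and commutes with shifts, so they are constant for stationary noise.

To state the convergence result, put for $\theta>0$
\begin{equation}\label{qnorm}
\tn\pi_{\beta,\theta}=\max_\n\sup_{0<|x-y|\le2}|x-y|^{|\n|-|\beta|+\theta}(1+|x|)^{-\theta}|\pi^{(\n)}_{xy\beta}| .
\end{equation}
By \eqref{exp}, convergence in all these norms implies convergence of $\Pi$ and $\G$ in the norms used in \cite{Tem}.

\begin{theorem}[Convergence]\label{thm2}
Let $\alpha$ be as in Theorem~\ref{thm1}.
Let $\xi_n$ satisfy Assumption~\ref{ass} with a common constant and converge in law to $\xi$.
Then $\xi$ satisfies Assumption~\ref{ass}, and the models of $\xi_n$ converge in law to the model of $\xi$ in the norms \eqref{qnorm}.
If $(\xi_n,\zeta)\to(\xi,\zeta)$ in probability for all $\zeta\in\cS$, then the models converge in these norms in every $L^p(\Omega)$.
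\end{theorem}

The centered Gaussian noise with $\E(\xi,\zeta)^2=\|\zeta\|_*^2$ satisfies Assumption~\ref{ass} by the Gaussian Poincar\'e inequality.
It is stationary and reflection invariant, and $\partial$ is closable.
For $d=1$ and $\alpha=\frac12$ it is white noise.

\begin{theorem}[Sharpness]\label{thm3}
Let $\alpha\in(0,1)$ and let $\xi$ be this Gaussian noise.
\begin{itemize}
\item[\rm i)] If $\alpha\le1-D/4$, that is $d=1$ and $\alpha\le\frac14$, then $\xi$ has no model.
\item[\rm ii)] Let $\alpha>1-D/4$ be rational and $\beta=e_{q-1}$, so that $1+[\beta]=q$.
Then there is no random field $u$ such that $Lu-N_{x\beta}$ is deterministic and $\E^{1/2}|u(y)|^2\lesssim|y-x|^{|\beta|}$.
In particular \eqref{est} fails with $\nu=0$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison to \cite{Tem}]
Let $\alpha$ be irrational, so that no multi-index is resonant.
Then (M1), and (M2) with $\nu=0$, restate the algebraic conditions and the estimates of \cite[Definition~1.1]{Tem}, where $\Pi^-=PN$.
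Condition (M3) follows from the shift invariance of $\E\Pi$ assumed there.
In (M4) we omit a projection onto $|\gamma|<2$ after $\dd\G$; the additional columns do not contribute to the limits.
We also ask for \eqref{mal2} locally uniformly rather than pointwise, since the uniqueness proof integrates this limit in $y$.
The model constructed in \cite[Section~3]{Tem} has this uniformity by the estimates given there.
It is therefore the model of Theorem~\ref{thm1}.
\end{remark}

\section{Uniqueness of the model}

\begin{proposition}[Uniqueness]\label{unique}
Let $\alpha\in(0,1)$. A noise satisfying Assumption~\ref{ass} has at most one model.
\end{proposition}

We need two lemmas, which hold for distributions with values in any Banach space.

\begin{lemma}[Liouville]\label{lem:liou}
\leavevmode
\begin{itemize}
\item[\rm i)] If $Lu$ is a polynomial, then so is $u$; write $u=\sum a_\n(\cdot-y)^\n$. For all $t>0$,
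\begin{equation}\label{coef}
\n!\,a_\n=\sum_{i\ge0}\tfrac{t^i}{i!}\,\partial^\n A^iu_t(y).
\end{equation}
Suppose that $\|\partial^\n u_t(y)\|\la r^{-|\n|}w(r)$ for all $\n$ and $r\ge r_0$, where $w(r)=O(r^\eta)$ as $r\to\infty$.
Then $u$ has degree at most $\eta$, and $\|a_\n\|\la r^{-|\n|}w(r)$ for $r\ge r_0$.
\item[\rm ii)] If $u$ is supported in $\{x\}$ and $u=O_x(r^\eta)$ with $\eta>-D$, then $u=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The symbol of $L$ vanishes only at the origin, so the Fourier transform of $u$ is supported there.
Formula \eqref{coef} is the identity $u=e^{tA}u_t$ for polynomials.
For a coefficient of top degree only the term $i=0$ is present, and $r\to\infty$ bounds the degree.
Then \eqref{coef} bounds all coefficients.

In ii), $u$ is a finite sum $\sum a_\n\partial^\n\delta_x$.
If $j$ is its order, then $r^{D+j}u_t$, rescaled by $r$ around $x$, converges to $\sum_{|\n|=j}a_\n\partial^\n\psi_1$ as $t\to0$.
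This limit vanishes by assumption, hence so do these $a_\n$.
\end{proof}

\begin{lemma}[Integration]\label{lem:int}
Let $\eta>0$ and $0\le\eps<\operatorname{dist}(\eta,\Z\setminus\{\eta\})$.
Let $\omega>0$ satisfy $\omega(\sigma)\le\omega(r)\max\{\sigma/r,r/\sigma\}^\eps$.
If $\eta\in\N$, assume also that $\omega(\sigma)\le\omega(r)$ for $\sigma$ between $1$ and $r$.
For $f=O_x(r^{\eta-2}\omega)$ there is a unique $u=:\cI_x^\eta f$ with
\[
Lu=f,\qquad u=O_x(r^\eta\omega),\qquad\partial^\n u_1(x)=0\ \text{ for spatial $\n$ with }|\n|=\eta .
\]
The power of the logarithm increases only if $\eta\in\N$.
If $f$ is smooth, then so is $u$, and $\partial^\n u(x)=0$ for $|\n|<\eta$.
\end{lemma}

\begin{proof}
Let ${\rm T}_s$ take the Taylor polynomial at $x$, retaining the degrees $<\eta$ if $s\le1$ and the degrees $\le\eta$ if $s>1$. Put
\begin{equation}\label{sol}
\bar u=\int_0^\infty ds\,(1-{\rm T}_s)L^*f_s .
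\end{equation}
We estimate $\bar u_t(y)$ and suppress powers of $1+|y-x|/r$.
First, $\|\int_0^tds\,L^*f_{s+t}(y)\|\la r^\eta\omega(r)$.
The Taylor polynomials for $s\le t$ and the Taylor remainders for $s\ge t$ contribute integrals
\[
\int\frac{ds}s\,r^j\sigma^{\eta-j}\omega(\sigma)\ell(\sigma)^\nu .
\]
For $s\le t$, $j$ runs through the degrees retained by ${\rm T}_s$. For $s\ge t$, it is the lowest degree not retained.
If $j\ne\eta$, the integral converges by the choice of $\eps$, and it is $\lesssim r^\eta\omega(r)\ell(r)^\nu$.
The value $j=\eta$ occurs only for $s$ between $1$ and $t$, and costs one more factor $\ell(r)$.
Hence $\bar u=O_x(r^\eta\omega)$.

We have $LL^*f_s=-\partial_sf_s$, and $L$ lowers the order of a Taylor polynomial by two.
The Taylor polynomial of $f_s$ of degree $<\eta-2$ tends to zero as $s\to0$,
and the remainder after degree $\le\eta-2$ tends to zero as $s\to\infty$.
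Therefore $f-L\bar u$ is the homogeneous Taylor term of $f_1$ of degree $\eta-2$.
If $\eta\notin\N$ there is no such term, and we take $u=\bar u$.
If $\eta\in\N$, we use \eqref{cauchy} to add the homogeneous polynomial of degree $\eta$ in $\cdot-x$ that restores the equation and the normalization.
Its coefficients are $\lesssim\omega(1)\le\omega(r)$.

The difference of two solutions is a polynomial.
By Lemma~\ref{lem:liou}, with $r\to0$ and $r\to\infty$, it is homogeneous of degree $\eta$, so it vanishes by \eqref{cauchy}.
If $f$ is smooth, then so is $\int_0^1ds\,L^*f_s$, and the rest of \eqref{sol} converges with all derivatives.
The last claim follows by letting $t\to0$ in $\partial^\n u_t(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{unique}]
Take two models and mark the second with a tilde.
We show by induction over $\prec$ that $\Pi_{x\beta}$ and $\pi_{xy\beta}$ agree,
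and for singular $\beta$ also $\delta\Pi_{x\beta}$ and $\dd\pi_{xy\beta}$.
For $[\beta]<0$ this follows from (M1) and \eqref{three}.
Let $[\beta]\ge0$.
By Lemma~\ref{lem:alg}, the entries in row $\beta$ of $\G_{xy}$, and of $\dd\G_{xy}$ if $\beta$ is singular,
agree in all relevant columns that are not purely polynomial.
As $N_y$ has no purely polynomial components, $N_{x\beta}-N_{y\beta}=((\G_{xy}-\id)N_y)_\beta$ is the same for both models.
Thus $f=N_{x\beta}-\tilde N_{x\beta}$ does not depend on $x$.

\textbf{Step 1.} $f=0$.
By \eqref{estO}, $\|f_t(x)\|\la r^{|\beta|-2}$ uniformly in $x$. This settles the case $|\beta|>2$.
Let $\beta$ be singular.
All terms in \eqref{mal2} other than $\delta N_{x\beta}$ agree for the two models;
the third one contains a factor $\z_k$ and so involves only earlier rows.
Hence
\begin{equation}\label{supp}
(\delta N_{x\beta}-\delta\tilde N_{x\beta},\zeta)=0\qquad\text{for }\zeta\in C_c^\infty(\R^{1+d}\setminus\{x\}).
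\end{equation}
Letting $h$ run through a countable dense set, we get $((f,\zeta),0)\in\DD_2$.
By \eqref{sgp}, $(f,\zeta)$ is deterministic.
Since $x$ is arbitrary, $f$ is deterministic, and (M3) and \eqref{Rconst} give $f=\cR_{|\beta|}f=0$.

\textbf{Step 2.} $\Pi_{x\beta}$ and $\pi_{xy\beta}$ agree.
Indeed, $\Pi_{x\beta}=\cI_x^{|\beta|}N_{x\beta}$ by \eqref{estO} and \eqref{norm}, and \eqref{three} determines $\pi_{xy\beta}$.

\textbf{Step 3.} $\delta\Pi_{x\beta}$ and $\dd\pi_{xy\beta}$ agree.
If $\partial$ is closable, the first claim follows from Step~2.
Otherwise, the last condition in (M4), \eqref{supp} and Lemma~\ref{lem:liou}~ii) give $\delta N_{x\beta}=\delta\tilde N_{x\beta}$,
and $\delta\Pi_{x\beta}=\cI^{|\beta|}_x\delta N_{x\beta}$.
In both cases
\[
\tilde R_{xy\beta}-R_{xy\beta}=\sum_{|\n|=1}(\dd\pi^{(\n)}_{xy\beta}-\dd\tilde\pi^{(\n)}_{xy\beta})(\cdot-y)^\n ,
\]
and the coefficients vanish by \eqref{mal1}.
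\end{proof}

\section{Existence of a model}

In this section $\alpha$ and $\xi$ are as in Theorem~\ref{thm1}.
Fix $\varphi\in\cS$ with $\int\varphi=1$, and let $\varphi^\lambda$ be its parabolic rescaling to length $\lambda\in(0,1]$.
Constants do not depend on $\lambda$, and depend on $\xi$ only through $C_0$.

Singular multi-indices have only finitely many homogeneities.
Since $\alpha>1-D/4$, we can therefore fix $\kappa$ and $m_1$ with
\begin{equation}\label{kappa}
2-2\alpha<\kappa<\min\{\tfrac D2,2-\alpha\},\qquad|\beta|+\kappa\notin\N\ \text{ for singular }\beta,\qquad\kappa+\tfrac D2<m_1<D .
\end{equation}
We also fix $0<\eps<\min\{\kappa,1\}$ smaller than $\operatorname{dist}(|\beta|,\Z\setminus\{|\beta|\})$ for all singular $\beta$.
Given $\rho>0$, $z\in\R^{1+d}$ and $m\in\{\kappa+\eps,m_1\}$, we put $b=\rho+|x-z|$ and
\begin{equation}\label{weights}
W(y)=\frac{\rho^{m-\kappa}}{(\rho+|y-z|)^m},\qquad
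w_x(r)=\Big(\frac\rho b\Big)^{m-\kappa}\sup_{r'\in I(r)}\min\Big\{\frac{r'}b,\frac b{r'}\Big\}^\eps .
\end{equation}
In statements on a row $\beta$ with $1+[\beta]<q$ we take $I(r)=\{r\}$.
For the other rows, $I(r)$ is the closed interval between $1$ and $r$.
Finally, let
\[
h_{\rho,z}=\rho^{\alpha+2+D}A\psi_{\rho^4}(\cdot-z),\qquad d\mu=\rho^{-D-1}d\rho\,dz .
\]
The following elementary facts are proved in Appendix~\ref{app}.

\begin{lemma}[Weights]\label{lem:w}
Uniformly in $\rho$ and $z$:
\begin{itemize}
\item[\rm i)] $\int dy'\,r^{-D}(1+|y-y'|/r)^{-D-1}W(y')\lesssim W(y)$.
\item[\rm ii)] For all $x,r$ there is $y$ with $|x-y|=r$ and $r^\kappa W(y)\le w_x(r)$.
For singular $\beta$, Lemma~\ref{lem:int} applies with $\eta=|\beta|$ and $\omega=w_x$.
\item[\rm iii)] The function $h=h_{\rho,z}$ satisfies, with $m=m_1$,
\begin{equation}\label{dir}
|(\varphi^\lambda*h)_t(y)|\lesssim r^{\alpha+\kappa-2}W(y).
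\end{equation}
Every $h\in\cS$ satisfies \eqref{dir} with $\rho=1$, $z=0$, $m=\kappa+\eps$ and a constant depending on $h$.
\item[\rm iv)] There is $C$ such that $\|G\|_*^2=C\int d\mu\,(G,h_{\rho,z})^2$ for all $G\in H^*$.
For $m=m_1$, the integral $\int d\mu\,w_x(r)^2$ is $\lesssim1$ if $I(r)=\{r\}$, and $\lesssim\ell(r)$ otherwise.
\end{itemize}
\end{lemma}

By a \emph{direction} we mean a function $h$ as in iii), together with its weights.

\subsection{The mollified model}

A singular multi-index contains at most one $e_\n$, and then $|\n|=1$.
A series $c$ supported on singular $\beta\neq0$ can thus be written $c=c^0+\sum_i\z_{\e_i}c^i$ with $c^0,c^i\in\R[[\z_k]]$.
For such a $c$, depending on the space-time point, define
\begin{equation}\label{N}
\cN(U)=\z_0\sh U\Delta U+\varphi^\lambda*\xi-c^0\sh U-\sum_ic^i\sh U\partial_iU .
\end{equation}
Let $U=\p_x+PU$. We read off the following, counting as in Lemma~\ref{lem:alg}.
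The rows of $\cN(U)$ with $[\beta]<0$ are those of $\z_0\sh{\p_x}\Delta\p_x$.
Row $\beta$ involves $U_{\beta'}$ only for $\#\beta'<\#\beta$, $[\beta']\le[\beta]$ and $|\beta'|\le|\beta|$.
It contains the term $-c_\beta$, and otherwise only components $c_\gamma$ with $\gamma\prec\beta$ and $[\gamma]\le[\beta]$.

By \eqref{Gprop} we have the covariance
\begin{equation}\label{cov}
\cN(\G U+\pi^{(\0)})=\G\cN(U).
\end{equation}
Let $\cN'$ denote the linearization of $\cN$. Differentiating \eqref{cov} in $U$ and $\pi$ gives
\begin{equation}\label{cov2}
\cN'(\G U+\pi^{(\0)})\,(\G V+\dG U+\dot\pi^{(\0)})=\G\cN'(U)V+\dG\cN(U).
\end{equation}

We shall compare two solutions of the linearized equation with source $\varphi^\lambda*h$.
One is the Malliavin derivative $\delta\Pi_x$, whose $\beta$-component vanishes at $x$ to order $|\beta|$.
The other, $\dot\Pi_x$, vanishes to the higher order $|\beta|+\kappa$.

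\begin{proposition}\label{smooth}
There are a smooth deterministic $c$ and smooth fields $\Pi,\pi$ that satisfy $N_x=\cN(\Pi_x)$ and {\rm(M1)--(M3)},
with $\varphi^\lambda*\xi$ in place of $\xi$.
Their singular components take values in $\DD$, and for these \eqref{rec}, \eqref{est}, \eqref{norm} and \eqref{estO} hold in $\DD$.

For every direction $h$ there are a smooth $\dot\Pi_x$ and variations $\dot\pi_{xy},\hat\pi_{xy}$,
with associated maps $\dG_{xy},\hG_{xy}$, such that in all singular rows
\begin{gather}
L\dot\Pi_x=\dot N_x:=\cN'(\Pi_x)\dot\Pi_x+\varphi^\lambda*h,\label{dotN}\\
\dot\Pi_x=\G_{xy}\dot\Pi_y+\dG_{xy}\Pi_y+\dot\pi^{(\0)}_{xy},\qquad\dot N_x=\G_{xy}\dot N_y+\dG_{xy}N_y,\label{rec2}\\
\delta\Pi_x=\G_{xy}\dot\Pi_y+\hG_{xy}\Pi_y+\hat\pi^{(\0)}_{xy},\qquad\delta N_x=\G_{xy}\dot N_y+\hG_{xy}N_y.\label{rec3}
\end{gather}
Moreover, for singular $\beta$,
\begin{align}
\dot N_{x\beta}&=O_x(r^{|\beta|+\kappa-2}W(x)),&\dot\Pi_{x\beta}&=O_x(r^{|\beta|+\kappa}W(x)),\label{est2}\\
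\delta N_{x\beta}&=O_x(r^{|\beta|-2}w_x),&\delta\Pi_{x\beta}&=O_x(r^{|\beta|}w_x),\label{est3}
\end{align}
and for $|x-y|\le r$,
\begin{equation}\label{est4}
\|\dot\pi^{(\n)}_{xy\beta}\|\la r^{|\beta|-|\n|+\kappa}(W(x)+W(y)),\qquad
\|\hat\pi^{(\n)}_{xy\beta}\|\la r^{|\beta|-|\n|}(w_x(r)+r^\kappa W(y)).
\end{equation}
The estimates are uniform over the directions $h_{\rho,z}$, and free of logarithms if $1+[\beta]<q$.
\end{proposition}

The proof uses two more lemmas. In the first, $W$ is either as in \eqref{weights} or equal to $1$.

\begin{lemma}[Reconstruction]\label{lem:rec}
Let $(F_x)$ be a smooth family of random fields with
\begin{equation}\label{coh}
\|(F_x-F_y)_t(y)\|\lesssim\ell(r)^\nu r^{\eta-2}(1+|x-y|/r)^M(W(x)+W(y)).
\end{equation}
\begin{itemize}
\item[\rm i)] With $s_j=2^{-j}t$ we have
$\|F_t^\circ(x)-\psi_{t-s_J}*F^\circ_{s_J}(x)\|\lesssim W(x)\sum_{j=1}^J\ell(\sigma_j)^\nu\sigma_j^{\eta-2}$.
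\item[\rm ii)] If $\|F_t^\circ(x)\|\la r^{\eta-2}W(x)$ for all $x,t$, then $F_x=O_x(r^{\eta-2}W(x))$.
\item[\rm iii)] The hypothesis of {\rm ii)} holds if $\eta>2$ and $F_x(x)=0$ for all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
By the semigroup property, the difference in i) telescopes to
\begin{equation}\label{tele}
\sum_{j=1}^J\iint dy\,dy'\,\psi_{t-2s_j}(x-y)\,\psi_{s_j}(y-y')\,(F_y-F_{y'})_{s_j}(y'),
\end{equation}
where $\psi_0$ is the Dirac mass. Apply \eqref{coh} and Lemma~\ref{lem:w}~i).
In case iii), $\psi_{t-s}*F_s^\circ(x)\to0$ as $s\to0$ by smoothness.
So $F_t^\circ(x)$ equals \eqref{tele} with $J=\infty$, and the bound in i) is summable.

For ii), \eqref{coh} gives $\|F_{xt}(y')\|\la r^{\eta-2}(1+|x-y'|/r)^M(W(x)+W(y'))$.
Integrate this against $|\psi_t(y-y')|\lesssim r^{-D}(1+|x-y|/r)^K(1+|x-y'|/r)^{-K}$ with $K=M+D+1$,
and use Lemma~\ref{lem:w}~i). This bounds $F_{x\,2t}(y)$ as claimed.
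\end{proof}

\begin{lemma}[Renormalization]\label{lem:exp}
Let $0<\eta\le2$, and let $(F_x)$ be a smooth deterministic family with
\begin{equation}\label{coh2}
|(F_x-F_y)_s(y)|\lesssim\ell(R)^\nu R^\eta s^{-1/2}\qquad\text{for all }R\ge\sigma+|x-y| .
\end{equation}
Put $E_x=\cR_\eta(F_x-F_y)_y$. Then $F_x-E_x$ is a smooth function that does not depend on $x$, and
\[
\cR_\eta(E_y)_y=0,\qquad E_x=O_x(r^{\eta-2}).
\]
The constants depend on $F$ only through \eqref{coh2}. The power of the logarithm increases only if $\eta=2$.
\end{lemma}

\begin{proof}
The integral defining $E_x$ converges in $\cS'$ by \eqref{coh2}.
For $\eta<2$, \eqref{coh2} also gives $(F_x-F_{x'})_t\to0$ as $t\to\infty$.
Hence $E_x-E_{x'}=F_x-F_{x'}$ by \eqref{Rconst}.
In particular $(E_x)$ satisfies \eqref{coh2}, and so \eqref{coh} with $W=1$.
To see that $E_x$ is smooth, let derivatives fall on $y\mapsto(F_x-F_y)_s(y)$ for $s\le1$, and on $\psi_s$ for $s\ge1$.

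We use \eqref{coh2} with $R=\sqrt[4]{s+t}+|x-y|$. For $\eta<2$ it yields
\[
|E_{xt}(x)|\lesssim\int_0^\infty ds\,\ell(\sqrt[4]{s+t})^\nu(s+t)^{\frac\eta4-1}s^{-\frac12}\lesssim\ell(r)^\nu r^{\eta-2}.
\]
For $\eta=2$ and $t\le1$, the integral stops at $s=1$ and the additional term in \eqref{R} is bounded.
So $|E_{xt}(x)|\lesssim\ell(r)^{\nu+1}$.
For $t>1$ the same bound follows from Lemma~\ref{lem:rec}~i), with $J$ chosen such that $s_J\in(\frac12,1]$.
Now Lemma~\ref{lem:rec}~ii) gives $E_x=O_x(r^{\eta-2})$.
Finally, $E_y=E_x-(F_x-F_y)$ and \eqref{Rconst} give $\cR_\eta(E_y)_y=E_x-E_x=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
In the rows with $[\beta]<0$ we take $\Pi_x=\p_x$ and define $\pi_{xy}$ by \eqref{three}.
All claims then follow from the binomial formula and \eqref{Gprop}.
Let $[\beta]\ge0$, and assume that everything is constructed and estimated in the rows preceding $\beta$.
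The steps below use finitely many rows $\gamma$, all with $[\gamma]\le[\beta]$.
Logarithms are created only at resonant rows and in the second case of Lemma~\ref{lem:w}~iv).
So there are none if $1+[\beta]<q$.

\textbf{Step 1} (Algebraic argument).
Set to zero all components not yet defined, including $c_\beta$, and let $\bar N_{x\beta}=\cN(\Pi_x)_\beta$.
This field is smooth.
It involves only earlier rows of $\Pi_x$, in which the first identity of \eqref{rec} is known. Hence \eqref{cov} gives
\begin{equation}\label{diff}
\bar N_{x\beta}-\bar N_{y\beta}=((\G_{xy}-\id)N_y)_\beta .
\end{equation}
Whatever $c_\beta$ we choose, $N_{x\beta}=\bar N_{x\beta}-c_\beta$ satisfies the second identity of \eqref{rec}.

If $\beta$ is singular, these are identities in $\DD$, and $\delta N_{x\beta}=(\cN'(\Pi_x)\delta\Pi_x+\varphi^\lambda*h)_\beta$ because $c$ is deterministic.
Define $\dot N_{x\beta}$ by \eqref{dotN}.
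By \eqref{cov2}, the first identities of \eqref{rec2} and \eqref{rec3} in earlier rows imply the second ones in row $\beta$.

In the columns that are not purely polynomial, row $\beta$ of $\G_{xy}$, $\dG_{xy}$ and $\hG_{xy}$ is already defined,
and it is estimated by Lemma~\ref{lem:alg}~iii). In particular, for $R\ge\sigma+|x-y|$,
\begin{equation}\label{diff2}
\|(\bar N_{x\beta}-\bar N_{y\beta})_s(y)\|\lesssim\sum_\gamma\ell(R)^\nu R^{|\beta|-|\gamma|}\,\ell(\sigma)^\nu\sigma^{|\gamma|-2}
\lesssim\ell(R)^{2\nu}R^{|\beta|}s^{-1/2},
\end{equation}
since the columns that occur have $|\gamma|\geq\alpha$.

\textbf{Step 2} (The case $|\beta|>2$).
Put $c_\beta=0$. Since $\Pi_x(x)=0$,
\[
N_{x\beta}(x)=\Big(\z_0\Delta\Pi_x(x)-\sum_ic^i(x)\,\partial_i\Pi_x(x)\Big)_\beta .
\]
The first term vanishes because $|\beta-e_0|=|\beta|>2$.
In a term $c^i_\gamma\,\partial_i\Pi_{x\beta'}(x)$ we have $|\beta'|=1+|\beta|-|\gamma+e_{\e_i}|>1$, so it vanishes as well.
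By \eqref{diff2} and Lemma~\ref{lem:rec}, $N_{x\beta}=O_x(r^{|\beta|-2})$. We continue with Step~6.

\textbf{Step 3} (The expectation).
In Steps 3--5, $\beta$ is singular.
By \eqref{diff2}, Lemma~\ref{lem:exp} applies to $F_x=\E\bar N_{x\beta}$ with $\eta=|\beta|$.
We put $c_\beta=F_x-E_x$; note that $c_0=0$ as $\xi$ is centered.
Then $\E N_{x\beta}=E_x=O_x(r^{|\beta|-2})$, and the first condition in (M3) holds.

\textbf{Step 4} (The estimate of $\dot N$).
Every term of $\cN'(\Pi_x)V$ other than $\z_0\Delta V$ contains some $\z_k$ with $k\ge1$. Hence
\begin{equation}\label{lin}
\dot N_{x0}=\varphi^\lambda*h,\qquad\dot N_{x\,je_0}=\Delta\dot\Pi_{x\,(j-1)e_0}\quad(j\ge1).
\end{equation}
For $\beta=0$, the bound \eqref{est2} on $\dot N$ follows from \eqref{dir} and Lemma~\ref{lem:rec}~ii).
For $\beta=je_0$ it follows from the induction hypothesis.

Any other singular $\beta$ has $|\beta|\ge2\alpha$, so that $\eta:=|\beta|+\kappa>2$ by \eqref{kappa}.
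Since $\alpha+\kappa>1$, the earlier rows of $\dot\Pi_x$ vanish at $x$ together with their spatial gradient.
Thus the counterterm drops out at the base point, and
\[
\dot N_{x\beta}(x)=(\z_0\Delta\dot\Pi_x)_\beta(x)=0,
\]
because $|\beta-e_0|+\kappa=\eta>2$.
Moreover $\dot N_{x\beta}-\dot N_{y\beta}=((\G_{xy}-\id)\dot N_y+\dG_{xy}N_y)_\beta$ involves only earlier rows.
Estimating the entries at scale $r+|x-y|$, we obtain \eqref{coh}.
Lemma~\ref{lem:rec} gives the bound \eqref{est2} on $\dot N$.

\textbf{Step 5} (The Malliavin derivative).
Given $x$ and $r$, choose $y$ as in Lemma~\ref{lem:w}~ii), and use
\[
\delta N_{x\beta}=(\G_{xy}\dot N_y+\hG_{xy}N_y)_\beta .
\]
At scale $r$, the factors $\dot N_y$ carry the weight $r^\kappa W(y)\le w_x(r)$,
and the entries of $\hG_{xy}$ carry the weight $w_x(r)+r^\kappa W(y)\le2w_x(r)$.
This proves the bound \eqref{est3} on $\delta N$.

We apply it in the directions $h_{\rho,z}$ to $F=N_{x\beta t}(y')$.
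By Lemma~\ref{lem:w}~iv) and Minkowski's inequality in $L^{p/2}(\Omega)$,
\begin{equation}\label{square}
\big\|\,\|\partial F\|_*\big\|^2\lesssim\int d\mu\,\|(\partial F,h_{\rho,z})\|^2\la r^{2(|\beta|-2)}(1+|y'-x|/r)^{2M}.
\end{equation}
Together with \eqref{sgp} and Step~3, this shows $N_{x\beta}=O_x(r^{|\beta|-2})$ in $\DD$.

\textbf{Step 6} (Integration).
Put $\Pi_{x\beta}=\cI_x^{|\beta|}N_{x\beta}$. This gives \eqref{estO} and \eqref{norm}.
For singular $\beta$ we integrate in $\DD$, so that $\delta\Pi_{x\beta}=\cI_x^{|\beta|}\delta N_{x\beta}$,
and we put $\dot\Pi_{x\beta}=\cI_x^{|\beta|+\kappa}\dot N_{x\beta}$.
Lemma~\ref{lem:int}, with $\omega=w_x$ and with the constant $\omega=W(x)$, completes \eqref{est3} and \eqref{est2}.

\textbf{Step 7} (Three-point argument).
Let $u=\Pi_{x\beta}-(\G_{xy}P\Pi_y)_\beta$.
By Step~1, $Lu=(\G_{xy}(\id-P)N_y)_\beta$, which is a polynomial.
By Steps 1 and 6, $\|\partial^\n u_t(y)\|\la r^{|\beta|-|\n|}$ for $r\ge|x-y|$.
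By Lemma~\ref{lem:liou}, $u$ is a polynomial of degree at most $|\beta|$.
We define $\pi^{(\n)}_{xy\beta}$ as its coefficients at $y$.
They are admissible and satisfy \eqref{three} and \eqref{est}, in $\DD$ if $\beta$ is singular.
Evaluating at $y$ shows $\pi^{(\0)}_{xy\beta}=\Pi_{x\beta}(y)$.

For singular $\beta$, the same argument applies to
\[
\dot\Pi_{x\beta}-(\G_{xy}\dot\Pi_y+\dG_{xy}P\Pi_y)_\beta\qquad\text{and}\qquad
\delta\Pi_{x\beta}-(\G_{xy}\dot\Pi_y+\hG_{xy}P\Pi_y)_\beta .
\]
These are polynomials of degree at most $|\beta|+\kappa$, since $w_x\le1$.
Their coefficients define $\dot\pi_{xy\beta}$ and $\hat\pi_{xy\beta}$, and we obtain \eqref{rec2}, \eqref{rec3} and \eqref{est4}.
Again $\dot\pi^{(\0)}_{xy}=\dot\Pi_x(y)$ and $\hat\pi^{(\0)}_{xy}=\delta\Pi_x(y)$.

\textbf{Step 8} (Smoothness).
For fixed $x$, smoothness in $y$ follows from Lemma~\ref{lem:int}.
Fix a point $o$. Then $U_x=(\G_{xo}P\Pi_o)_\beta$ is jointly smooth, and $\Pi_{x\beta}-U_x$ is a polynomial of degree at most $|\beta|$.
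Its derivatives of order $|\n|<|\beta|$ at $x$ are $-\partial^\n U_x(x)$.
Its part of degree $|\beta|$, if any, is determined linearly by $N_{x\beta}-LU_x$ and $\partial^\n(\psi_1*U_x)(x)$, by \eqref{cauchy} and \eqref{norm}.
All these data are smooth in $x$.
Hence $\Pi_{x\beta}(y)$ is jointly smooth, and by \eqref{three} so is $\pi_{xy\beta}$.
For $\dot\Pi$ and $\dot\pi$, use $U_x=(\G_{xo}\dot\Pi_o+\dG_{xo}P\Pi_o)_\beta$ and the order $|\beta|+\kappa$.
\end{proof}

\subsection{Removing the mollification}

We let the noise vary together with the mollifier, as this is needed for Theorem~\ref{thm2}.
Call $(\xi_n,\lambda_n)$ an \emph{approximation} of $\xi$ if $\lambda_n\to0$,
the $\xi_n$ satisfy Assumption~\ref{ass} with constant $C_0$,
and $(\xi_n,\zeta)\to(\xi,\zeta)$ in probability for all $\zeta\in\cS$.

\begin{proposition}\label{limit}
Along every approximation, the objects of Proposition~\ref{smooth} converge in $L^p(\Omega)$, in the following sense.
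The components of $\pi_{xy},\dot\pi_{xy},\hat\pi_{xy}$ converge for all $x,y$,
and so does $f_t(y)$ for every $t>0$ and every component $f$ of $N_x,\Pi_x,\dot N_x,\dot\Pi_x,\delta N_x,\delta\Pi_x$.
For singular components of $N,\Pi,\pi$, the derivatives converge in $L^p(\Omega;H^*)$.
The limits do not depend on the approximation.
\end{proposition}

\begin{proof}
Two approximations can be interlaced.
Hence a quantity that converges along every approximation has the same limit along all of them.
We run the induction once more.
All integrals and series below have majorants independent of $n$, by the proof of Proposition~\ref{smooth},
so dominated convergence applies.

The entries in row $\beta$ outside the purely polynomial columns converge by Lemma~\ref{lem:alg}~ii).
Hence so do the differences $(N_{x\beta}-N_{y\beta})_t(y)$ and, for singular $\beta$, $(\dot N_{x\beta}-\dot N_{y\beta})_t(y)$.
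If $|\beta|>2$, then $N_{x\beta}$ converges by \eqref{tele} with $J=\infty$.

Let $\beta$ be singular.
Then $\E N_{x\beta}$ converges by the formula for $E_x$ in Lemma~\ref{lem:exp},
$\dot N_{x\beta}$ converges by \eqref{lin} or \eqref{tele}, and $\delta N_{x\beta}$ converges by \eqref{rec3}.
Let $F_n$ denote $N_{x\beta t}(y)$ for $(\xi_n,\lambda_n)$, and $G_n$ its derivative.
We have shown that $(G_n,h_{\rho,z})$ converges for all $\rho,z$.
By \eqref{est3} its norm is bounded by a multiple of $w_x(r)$, which lies in $L^2(\mu)$.
By the first inequality in \eqref{square}, applied to differences, $G_n$ is a Cauchy sequence in $L^p(\Omega;H^*)$.
Let $G$ be its limit.

For the approximations with $\xi_n=\xi$, \eqref{sgp} now shows that $F_n$ converges to some $F$, and $(F,G)\in\DD$.
For a general approximation, let $\tau>0$ and choose a cylindrical $\Phi$ such that
$(\Phi(\xi),\partial\Phi(\xi))$ is $\tau$-close to $(F,G)$ in $\DD_p$.
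Inequality \eqref{sgp} for $\xi_n$ gives
\[
\|F_n-\Phi(\xi_n)\|\lesssim|\E F_n-\E\Phi(\xi_n)|+\big\|\,\|G_n-\partial\Phi(\xi_n)\|_*\big\| .
\]
Here $\E F_n\to\E F$ and $G_n\to G$, while $\Phi(\xi_n)$ and $\partial\Phi(\xi_n)$ converge by bounded convergence.
So $\limsup\|F_n-F\|\lesssim\tau$, and $F_n\to F$.

Finally, $\Pi_{x\beta}$, $\dot\Pi_{x\beta}$ and $\delta\Pi_{x\beta}$ converge by \eqref{sol} and \eqref{cauchy},
and the coefficients of Step~7 converge by \eqref{coef}. The same formulas apply to the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
In view of Proposition~\ref{unique}, it remains to show that the limit for $\xi_n=\xi$ is a model.
The fields $\Pi_x(y)$, $\dot\Pi_x(y)$, $\delta\Pi_x(y)$ are the coefficients with $\n=\0$.
So they converge pointwise with polynomial bounds, and hence as distributions.
Therefore (M1)--(M3), \eqref{rec2}--\eqref{est4} and \eqref{lin} pass to the limit, with $h$ in place of $\varphi^\lambda*h$.
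In singular rows, \eqref{rec}, \eqref{est} and \eqref{norm} hold in $\DD$.
As $\Pi_x(y')-\Pi_x(y)=\G_{xy}\Pi_y(y')$, this gives the first and the last condition of (M4).

Let $h\in\cS$. We take $\dd\pi^{(\n)}_{xy}=\hat\pi^{(\n)}_{xy}$ for $|\n|\le1$, and write
\[
\hG_{xy}=\dd\G_{xy}+B_{xy},\qquad B_{xy}=\sum_{|\n|\ge2}\hat\pi^{(\n)}_{xy}\G_{xy}D^{(\n)} .
\]
The weight $W$ is bounded, and the entries of these maps are locally bounded in $L^p(\Omega)$.
Every non-zero column $\gamma$ of $B_{xy}$ contains some $e_\n$ with $|\n|\ge2$.
By \eqref{rec3}, $R_{xy}=\G_{xy}\dot\Pi_y+B_{xy}\Pi_y$.
Up to logarithms, the first term vanishes at $y$ to order $\alpha+\kappa>1$, and the second to order $2$. This proves \eqref{mal1}.

Since $\z_0\sh{\Pi_x(y)}=\G_{xy}\z_0$ and $B_{xy}\z_0=0$, the series in \eqref{mal2} equals
\[
\G_{xy}(\dot N_y-\z_0\Delta\dot\Pi_y-h)+B_{xy}(N_y-\z_0\Delta\Pi_y).
\]
In the first bracket, the components $je_0$ vanish by \eqref{lin}.
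The others are $O_y(r^{|\gamma|+\kappa-2})$ with a positive exponent.
In the second bracket, a relevant component $\gamma$ either has $|\gamma|>2$ and is $O_y(r^{|\gamma|-2})$,
or equals $je_0+e_\n$ with $|\n|=2$ and vanishes by the definition of $N_y$. This proves \eqref{mal2}.
\end{proof}

\section{Convergence of models}

We first show that the model is H\"older continuous in its base points.

\begin{lemma}\label{lem:holder}
For every $\beta$ there is $\eps_\beta>0$ such that the model of Theorem~\ref{thm1} satisfies
\[
\|\pi^{(\n)}_{xy\beta}-\pi^{(\n)}_{x'y'\beta}\|\lesssim(|x-x'|+|y-y'|)^{\eps_\beta}
\]
whenever the four points lie in a ball of radius $8$. The constant depends on $\xi$ only through $C_0$.
\end{lemma}

\begin{proof}
We first prove by induction that $\|\pi^{(\n)}_{xy\beta}\|\lesssim|x-y|^{\eps_\beta}$.
For $|\n|<|\beta|$ this follows from \eqref{est}.
The case $|\n|=|\beta|$ concerns the top degree of the polynomial $u=\Pi_{x\beta}-(\G_{xy}P\Pi_y)_\beta$.
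By \eqref{cauchy} it suffices to bound $Lu=((\G_{xy}-\id)(\id-P)N_y)_\beta$ and, for spatial $\n$ with $|\n|=|\beta|$,
\[
\partial^\n u=\partial^\n(\psi_1*\Pi_{x\beta})(y)-\big((\G_{xy}-\id)P\,\partial^\n(\psi_1*\Pi_y)(y)\big)_\beta .
\]
Here we used \eqref{norm} at $y$.
The first term is $\lesssim|x-y|$ by \eqref{norm} at $x$.
The entries of $\G_{xy}-\id$ are covered by the induction hypothesis.

Next we claim that
\begin{equation}\label{chen}
\pi^{(\n)}_{xz}=\pi^{(\n)}_{xy}+\G_{xy}\pi^{(\n)}_{yz}.
\end{equation}
The right-hand side is an admissible family.
By \eqref{Gprop} and multiplicativity, the map it defines is $\G_{xy}\G_{yz}$.
So it recenters $\Pi_z$ to $\Pi_x$, and \eqref{three} identifies it with $\pi_{xz}$.
The lemma follows from $\pi_{xy'}-\pi_{xy}=\G_{xy}\pi_{yy'}$ and $\pi_{x'y}-\pi_{xy}=\pi_{x'x}+(\G_{x'x}-\id)\pi_{xy}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
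Both sides of \eqref{sg} are continuous under convergence in law.
By \eqref{sgp} the $(\xi_n,\zeta)$ are uniformly integrable, so $\xi$ is centered and satisfies Assumption~\ref{ass}.

Suppose first that the convergence holds in probability.
Fix $\beta$ and $\n$, and let $Y_n(x,y)$ and $Y(x,y)$ denote $\pi^{(\n)}_{xy\beta}$ for $\xi_n$ and $\xi$.
For fixed $x,y,p$, choose $\lambda_n\le1/n$ such that the mollified version of $Y_n(x,y)$ is $1/n$-close to it in $L^p(\Omega)$.
Proposition~\ref{limit} for $(\xi_n,\lambda_n)$ shows that $Y_n(x,y)\to Y(x,y)$.

For each dyadic $r\le2$, take a family of balls $B$ of radius $4r$ with bounded overlap,
such that any two points at distance at most $r$ lie in one of them.
Interpolating between \eqref{est} and Lemma~\ref{lem:holder}, we find $\eps'>0$ such that on $B\times B$
\[
\|Y_n(x,y)-Y_n(x',y')\|\lesssim r^{|\beta|-|\n|-\theta/2}\big((|x-x'|+|y-y'|)/r\big)^{\eps'} .
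\]
By Kolmogorov's criterion, $S_{n,B}=\sup_{B\times B}|Y_n-Y|$ satisfies $\|S_{n,B}\|\lesssim r^{|\beta|-|\n|-\theta/2}$.
The same criterion bounds a H\"older norm of $Y_n-Y$ uniformly in $n$, so pointwise convergence gives $\|S_{n,B}\|\to0$ for each $B$.
With $x_B$ the center of $B$, the contribution of $\n$ to the $p$-th moment of the norm \eqref{qnorm} of the difference is at most a constant times
\[
\sum_r\sum_B\big(r^{|\n|-|\beta|+\theta}(1+|x_B|)^{-\theta}\|S_{n,B}\|\big)^p .
\]
This is dominated termwise by $\sum_r\sum_Br^{\theta p/2}(1+|x_B|)^{-\theta p}$, which is finite for $p>2D/\theta$.
Hence it tends to zero.

For convergence in law, apply Skorokhod's theorem in $\R^\N$ to the variables $(\xi_n,\zeta_i)$, where $\{\zeta_i\}$ is dense in $\cS$.
These coordinates determine the noise.
Since $\|(\xi_n,\zeta)\|\lesssim\|\zeta\|_*$, we obtain copies that converge in probability for every $\zeta$.
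The model is a measurable function of the noise, and this function depends only on the law. So the first case applies.
\end{proof}

\section{Sharpness}

Let $\xi$ be the Gaussian noise of Theorem~\ref{thm3}. In any model, $\Pi_{x0}$ equals
\[
v_x(y):=\cI_x^\alpha\xi(y)=\int(e^{ik\cdot y}-e^{ik\cdot x})\,\hat v(dk).
\]
Write $\bar k^2=k_1^2+\dots+k_d^2$.
The spectral measure of $\hat v$ is $\varsigma(dk)=C(k_0^2+\bar k^4)^{-(2\alpha+D)/4}dk$.
It is homogeneous of degree $-2\alpha$ under parabolic dilations.
We write $\Delta v$ for $\Delta v_x$, which does not depend on $x$.

The divergence behind part i) is well known, see \cite[Proposition~4.2]{OW19} and, for rough paths, \cite{CQ02}.
What has to be shown is that Definition~\ref{def} forces the divergent expression.

\begin{proof}[Proof of Theorem~\ref{thm3}~i)]
Suppose that a model exists.
Take $h=L\phi$, where the Fourier transform of $\phi$ lies in $C_c^\infty(\R^2\setminus\{0\})$.
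Such $h$ are dense in the dual of $H^*$.
We have $\delta v_x=\phi-\phi(x)$.
Row $0$ of \eqref{mal1} gives $\dd\pi^{(\e_1)}_{xy0}=\partial_1\phi(y)$, and $\Delta R_{xy0}=\Delta\phi$.

The components $\gamma$ of $N_y$ with $[\gamma]=-1$ do not contribute to singular rows of $\dd\G_{xy}N_y$.
Indeed, they contain some $e_\n$ with $|\n|\ge2$, and $\dd\G\z^\gamma=(\G\z_\n)\,\dd\G\z^{\gamma-e_\n}$.
By Lemma~\ref{lem:alg}~i), the rows of the two factors have homogeneity at least $2$ and $2\alpha$.
So those of the product have homogeneity at least $2+\alpha$.

Let $\beta_1=e_1+e_{\e_1}$.
As $[e_0]=[\beta_1]=0$, the series $\dd\G_{xy}N_y$ vanishes in the rows $e_0$ and $\beta_1$.
So \eqref{mal2} gives $\delta N_{xe_0}=\Delta\phi$ and $\delta N_{x\beta_1}=(\cdot-x)_1\Delta\phi$ away from $x$.
By \eqref{sgp}, the centered parts of
\[
N_{xe_0}-\Delta v\qquad\text{and}\qquad N_{x\beta_1}-(\cdot-x)_1\Delta v
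\]
are supported in $\{x\}$. They vanish by Lemma~\ref{lem:liou}~ii).

In row $e_1$, the terms subtracted from $\delta N_{xe_1}$ in \eqref{mal2} are
\[
(\phi(y)-\phi(x))N_{ye_0}+\partial_1\phi(y)N_{y\beta_1}+v_x(y)\Delta\phi .
\]
Their centered part differs from $Y_\phi:=(\phi-\phi(x))\Delta v+v_x\Delta\phi$ by
\[
\big(\phi-\phi(y)-\partial_1\phi(y)(\cdot-y)_1\big)\Delta v+v_y\Delta\phi .
\]
Tested with $\psi_t(y-\cdot)$, this is $O(r^\alpha)$ in $L^2(\Omega)$, uniformly in $y$.
Hence the centered part of $\delta N_{xe_1}$ equals $Y_\phi$ away from $x$.

Take $x=0$ and $\zeta\in C_c^\infty(\R^2\setminus\{0\})$ with $\int\zeta\ne0$, and put $\hat\zeta(k)=\int dy\,e^{ik\cdot y}\zeta(y)$.
Summing over an orthonormal basis of directions $h=L\phi$, we get
\[
\E\|\partial(N_{xe_1},\zeta)\|_*^2\ge\sum_\phi\E(Y_\phi,\zeta)^2
=\iint\big|(k_1^2+k_1'^2)\hat\zeta(k+k')-k_1^2\hat\zeta(k)-k_1'^2\hat\zeta(k')\big|^2\varsigma(dk)\varsigma(dk').
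\]
Restrict the integral to $|k|$ large and $|k+k'|$ small.
There the last two terms decay rapidly, and the first contributes at least a multiple of $\int_{|k|\ge C}dk\,k_1^4|k|^{-4\alpha-6}$.
As the effective dimension is $3$, this diverges for $\alpha\le\frac14$.
But $(N_{xe_1},\zeta)\in\DD_2$ by (M4), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}~ii)]
Let $j=q\alpha=|\beta|\in\N$. By stationarity we may take $x=0$.
By \eqref{N}, in the mollified model $N_{x\beta}$ equals $\Pi_{x0}^{q-1}\Delta\Pi_{x0}$ up to a polynomial in $\xi$ of degree less than $q$.
We project onto the $q$-th Wiener chaos and let $\lambda\to0$.
The kernels converge pointwise, so the projection of $N_{x\beta}$ has the symmetric kernel
\[
-\frac1q\sum_{i=1}^q(\bar k^i)^2e^{ik^i\cdot y}\prod_{l\ne i}(e^{ik^l\cdot y}-1)
=\sum_{\emptyset\ne S\subset\{1,\dots,q\}}b_S\,e^{ik^S\cdot y}
\]
with respect to $\hat v(dk^1)\cdots\hat v(dk^q)$.
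Here $k^S=\sum_{l\in S}k^l$ and $b_S=-\frac1q(-1)^{q-|S|}\sum_{l\in S}(\bar k^l)^2$.

Suppose that $u$ exists. Then $\partial_1^ju_t(0)$ is bounded in $L^2(\Omega)$ uniformly in $t$, and hence so is
\[
\partial_1^j(u_t-u_T)(0)=\int_t^Tds\,\partial_1^jL^*(Lu)_s(0).
\]
As $t\to0$ and $T\to\infty$, its kernel in the $q$-th chaos converges almost everywhere to
\[
K=\sum_Sb_S\,\frac{(ik^S_1)^j}{ik_0^S+(\bar k^S)^2}.
\]
By Fatou's lemma, $\int|K|^2d\varsigma^{\otimes q}<\infty$.
Now $K$ is homogeneous of degree $j$, and $\varsigma^{\otimes q}$ is homogeneous of degree $-2q\alpha=-2j$.
All dyadic annuli therefore contribute equally to the integral, which forces $K=0$ almost everywhere.

However, $K$ is a rational function.
Its denominators are pairwise non-proportional irreducible polynomials,
and its numerators are non-zero and independent of the time frequencies.
So the pole of the term $S=\{1,\dots,q\}$ does not cancel, and $K\ne0$.
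\end{proof}

\appendix

\section{Weights}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
i) We have $W(y')\lesssim W(y)$ unless $|y-z|\ge\rho$ and $|y'-z|\le|y-z|/2$.
On that region the kernel is $\lesssim|y-z|^{-D}$.
Since $m<D$, the integral of $W$ over it is $\lesssim|y-z|^DW(y)$.

ii) Choose the sign in $y=x\pm r\e_1$ such that $|y-z|=|x-z|+r$. Then
\[
r^\kappa W(y)=(\rho/b)^{m-\kappa}(r/b)^\kappa(1+r/b)^{-m}\le w_x(r),
\]
because $\eps\le\min\{\kappa,m-\kappa\}$.
The supremum in \eqref{weights} equals $\exp(-\eps\operatorname{dist}(\log b,\log I(r)))$.
Its logarithm is $\eps$-Lipschitz in $\log r$.
If $\beta$ is resonant, then $I(r)$ is an interval, and $I(\sigma)\subset I(r)$ for $\sigma\in I(r)$.

iii) By i) it suffices to treat $h$ in place of $\varphi^\lambda*h$.
For $h=h_{\rho,z}$ we have $h_t=\rho^{\alpha+2+D}A\psi_{t+\rho^4}(\cdot-z)$, so
\[
|h_t(y)|\lesssim\rho^{\alpha+2+D}(\rho+r)^{m-D-4}(\rho+|y-z|)^{-m}\le(\rho+r)^{\alpha+\kappa-2}W(y).
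\]
This gives \eqref{dir} because $\alpha+\kappa<2$.
For $h\in\cS$ we have $|h_t(y)|\lesssim(1+r)^{m-D}(1+|y|)^{-m}$,
and $m=\kappa+\eps$ satisfies $m-D\le\alpha+\kappa-2<0$.

iv) By Plancherel's theorem and scaling in $\rho$,
\[
\int d\mu\,(G,h_{\rho,z})^2=\int_0^\infty\frac{d\rho}\rho\,\rho^{2\alpha+4+D}\|Ae^{-\rho^4A}G\|_{L^2}^2
\]
is a constant multiple of $\|A^{(2-\alpha-D/2)/4}G\|^2_{L^2}$.
For the second claim we pass from $z$ to $b=\rho+|x-z|$:
\[
\int d\mu\,w_x(r)^2\lesssim\int_0^\infty\frac{db}b\,e^{-2\eps\operatorname{dist}(\log b,\log I(r))}\int_0^b\frac{d\rho}\rho\Big(\frac\rho b\Big)^{2(m_1-\kappa)-D}.
\]
The inner integral is a finite constant by \eqref{kappa}.
The outer one then equals $1/\eps$ plus the length of $\log I(r)$.
\end{proof}

\end{document}
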